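\documentclass[12pt]{amsproc}

\usepackage{amsmath, amsthm, amssymb}

\def\PP{{\mathbb P}}
\def\Fcal{{\mathcal F}}
\def\Gcal{{\mathcal G}}
\def\Ocal{{\mathcal O}}
\def\Kbar{{\bar K}}
\def\Gal{\mathrm{Gal}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\begin{document}

\title[Finiteness for Critically Separable Rational Maps]{A Short Proof of the Finiteness Theorem for Critically Separable Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Petsche's analogue of Shafarevich's theorem for families of critically separable rational maps over a number field.  The proof quotes only Hermite's theorem and the finiteness theorem for the unit equation.  It constructs no global integral model, and so needs neither adeles nor class numbers, and it replaces the appeal to Schubert calculus by linear algebra.
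\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Fix a number field $K$ and a finite set $S$ of its places, the Archimedean ones among them.  Shafarevich showed that the elliptic curves over $K$ with good reduction outside $S$ fall into finitely many isomorphism classes.  For rational maps $\phi:\PP^1_K\to\PP^1_K$ the corresponding statement is false, as monic integral polynomials show.  Szpiro-Tucker \cite{SzpiroTucker} recovered a finiteness theorem, up to independent changes of coordinate in source and target, by building the critical points and critical values into the notion of good reduction.  Petsche \cite{Petsche} then obtained finiteness up to conjugation, for families modeled on the Latt\`es maps that come from doubling on elliptic curves.  The purpose of this note is to simplify the proof of his theorem.

We recall his definitions.  Let $d\geq2$ and $\lambda\in K^\times$.  A rational map of degree $d$ over $K$ which fixes $\infty$ with multiplier $\lambda$ has a unique expression $\phi=A/B$ with coprime polynomials
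\begin{equation}\label{Standard}
\begin{split}
A(x) & = x^d+a_{d-1}x^{d-1}+\dots+a_0, \\
B(x) & = \lambda x^{d-1}+b_{d-2}x^{d-2}+\dots+b_0.
\end{split}
\end{equation}
Over any field, a map of degree $d$ is called {\em critically separable} when it has exactly $2d-2$ distinct critical points over the algebraic closure.

\begin{dfn}
The family $\Fcal_{d,\lambda}(K)$ consists of the critically separable maps $\phi=A/B$, with $A,B\in K[x]$ coprime and of the form (\ref{Standard}), for which
\begin{equation}\label{Normalization}
(d-1)\lambda\, a_{d-1}=(d-\lambda)\,b_{d-2}.
\end{equation}
Two of its members are {\em $K$-isomorphic} when they are conjugate under a map $\sigma(x)=\alpha x+\beta$ with $\alpha\in K^\times$ and $\beta\in K$.
\end{dfn}

Passing from $\phi$ to $\sigma\circ\phi\circ\sigma^{-1}$ moves the critical points by $\sigma$, and it replaces $a_{d-1}$ and $b_{d-2}$ by $\alpha a_{d-1}-(d-\lambda)\beta$ and $\alpha b_{d-2}-(d-1)\lambda\beta$.  This preserves (\ref{Normalization}), so the family is stable under these conjugations.

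\begin{dfn}
Let $v$ be a non-Archimedean place, with valuation ring $\Ocal_v\subset K$ and residue field $k_v$.  A member of $\Fcal_{d,\lambda}(K)$ has {\em critically separable good reduction} at $v$ when some $K$-isomorphic map has all of its coefficients (\ref{Standard}) in $\Ocal_v$ and reduces to a critically separable map of degree $d$ over $k_v$.
\end{dfn}

\begin{thm}[Petsche \cite{Petsche}]\label{Main}
For every number field $K$, every finite set $S$ of places containing the Archimedean ones, every $d\geq2$, and every $\lambda\in K^\times$, the maps in $\Fcal_{d,\lambda}(K)$ with critically separable good reduction at all $v\notin S$ form finitely many $K$-isomorphism classes.
\end{thm}

We use two classical results without proof.
\begin{itemize}
\item[(H)] {\em Hermite's theorem} (\cite{BombieriGubler} Cor.~B.2.15).  For each $N$, only finitely many extensions of $K$ inside $\Kbar$ have degree at most $N$ and are unramified outside $S$.
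\item[(U)] {\em The unit equation} (\cite{BombieriGubler} Ch.~5).  If $L$ is a number field and $T$ is a finite set of its places containing the Archimedean ones, then there are only finitely many $u\in L$ such that $u$ and $1-u$ are both $T$-units.
\end{itemize}
Both are also used in \cite{Petsche}.  An input as strong as (U) cannot be avoided, because Theorem~\ref{Main} implies it; see the remark at the end of \S\ref{FinitenessSect}.

The only earlier proof of Theorem~\ref{Main} known to us is the original one, which has three stages.  First, Borel's finiteness theorem for double cosets in adele groups is used to patch the good local models of a map into one $S$-integral model (\cite{Petsche} Lemmas 3 and 6).  Second, an affine form of the Birch-Merriman theorem \cite{BirchMerriman} on polynomials of unit discriminant is proved over an extension field and then descended to $K$ (\cite{Petsche} Theorem 4).  Third, the finiteness of the set of maps with given critical points is deduced from Goldberg's theorem \cite{Goldberg}, which rests on Schubert calculus (\cite{Petsche} Lemma 7).  The later finiteness theorems of Szpiro-West \cite{SzpiroWest} and Silverman \cite{Silverman} do not apply directly: used with the critical points, they require good reduction of the critical values as well, which is not assumed here.

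In the present proof the first stage disappears.  We use only the field generated by the critical points and the ratios of their differences.  These depend only on the $K$-isomorphism class, so they can be examined at each place in a different model.  The second stage becomes a single application of the pigeonhole principle.  The third is proved directly: a map with given critical points is determined by a solution of a system $z_i^2=\ell_i(z_1,\dots,z_n)$, $1\leq i\leq n$, with each $\ell_i$ linear, and such a system has at most $2^n$ solutions.

Several of the ideas are borrowed.  Applying (H) and (U) to normalized roots, and recording the Galois action in order to return to $K$, is the method of \cite{BirchMerriman} and \cite{Petsche}; projective versions appear in \cite{SzpiroWest} and \cite{Silverman}.  We use (\ref{Normalization}) just as \cite{Petsche} does.  The differential equation in \S\ref{WronskianSect} belongs to the classical Heine-Stieltjes theory, and the quadratic system is a rescaling of one in Eremenko-Gabrielov (\cite{EremenkoGabrielov} \S2.1).  Eremenko-Tarasov (\cite{EremenkoTarasov} \S3) count the solutions of systems of this shape by a boundedness argument and B\'ezout's theorem; we use instead the standard device of counting squarefree monomials.

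In \S\ref{WronskianSect} we establish the algebraic facts that we need, and in \S\ref{FinitenessSect} we prove Theorem~\ref{Main}.

\section{The Two Wronskians}\label{WronskianSect}

In this section $k$ is any field, $\lambda\in k^\times$, and $A,B\in k[x]$ are coprime polynomials of the form (\ref{Standard}).  From now on we write $n=2d-2$.  Put
\begin{equation*}
W=A'B-AB', \qquad V=A''B'-A'B''.
\end{equation*}
Then $W$ has leading term $\lambda x^n$, and $\deg V<n$.

\begin{prop}\label{WronskianProp}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] The critical points of $A/B$ are the roots of $W$.
\item[(b)] Suppose that $k$ has characteristic zero.  Any pair of the form (\ref{Standard}) having the same $W$ and $V$ as $(A,B)$ equals $(A+\beta B,B)$ for some $\beta\in k$.
\item[(c)] At each root $c\in\bar k$ of $W$,
\begin{equation*}
V(c)^2=W''(c)V(c)-W'(c)V'(c).
\end{equation*}
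\end{enumerate}
\end{prop}

\begin{proof}
(a) The point $\infty$ is a simple pole, hence not critical.  The ramification index at $c\in\bar k$ is the multiplicity of $c$ as a root of $B(c)A(x)-A(c)B(x)$, and the derivative of this polynomial at $c$ is $W(c)$.

(b) Since $W'=A''B-AB''$, substitution shows that $y=A$ and $y=B$ both satisfy
\begin{equation}\label{ODE}
Wy''-W'y'+Vy=0.
\end{equation}
At a point where $W$ does not vanish, (\ref{ODE}) and its derivatives determine all Taylor coefficients of a solution from the first two.  So the polynomial solutions form a space of dimension at most two, which is therefore spanned by $A$ and $B$.  The members of the second pair satisfy the same equation, so they lie in this span, and the claim follows on comparing leading terms.

(c) The derivative of (\ref{ODE}) is $Wy'''+(V-W'')y'+V'y=0$.  Evaluating both equations at $c$ gives
\begin{equation*}
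\begin{pmatrix} V(c) & -W'(c) \\ V'(c) & V(c)-W''(c)\end{pmatrix}
\begin{pmatrix} y(c) \\ y'(c)\end{pmatrix}=0
\end{equation*}
for $y=A$ and for $y=B$.  As $A(c)$ and $B(c)$ are not both zero, the determinant vanishes.
\end{proof}

\begin{ex}
For $A=x^3+a_1x+a_0$ and $B=x^2+b_0$ one finds
\begin{equation*}
W=x^4+(3b_0-a_1)x^2-2a_0x+a_1b_0, \qquad V=6x^2-2a_1,
\end{equation*}
and $V^2-W''V+W'V'=12W$, in agreement with (c).
\end{ex}

\section{The Finiteness Theorem}\label{FinitenessSect}

We now return to the number field $K$.

\begin{lem}\label{CountLemma}
Given distinct $c_1,\dots,c_n\in\Kbar$, at most $2^n$ maps in $\Fcal_{d,\lambda}(K)$ have these points as their critical points.
\end{lem}

\begin{proof}
By Proposition~\ref{WronskianProp} (a), all such maps $\phi=A/B$ have the same polynomial $W=\lambda\prod_i(x-c_i)$.  Attach to $\phi$ the vector $z\in\Kbar^n$ with coordinates $z_i=V(c_i)$.  Since $\deg V<n$, we have $V=\sum_jz_jP_j$, where $P_1,\dots,P_n$ are the Lagrange interpolation polynomials for $c_1,\dots,c_n$.  By Proposition~\ref{WronskianProp} (b), $z$ therefore determines $B$, and it determines $A$ up to a summand $\beta B$.  Such a summand changes $a_{d-1}$ by $\beta\lambda$, so (\ref{Normalization}) forces $\beta=0$.  Thus $\phi\mapsto z$ is injective.

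By Proposition~\ref{WronskianProp} (c), $z$ satisfies the system
\begin{equation}\label{System}
z_i^2=W''(c_i)z_i-W'(c_i)\sum_{j}P_j'(c_i)z_j \qquad (1\leq i\leq n),
\end{equation}
whose coefficients do not depend on $\phi$.  Let $X$ be any finite set of solutions.  Every function $X\to\Kbar$ is given by a polynomial in $z_1,\dots,z_n$.  By (\ref{System}), a monomial divisible by some $z_i^2$ agrees on $X$ with a polynomial of smaller total degree.  Hence the $2^n$ squarefree monomials span the $|X|$-dimensional space of functions on $X$, and $|X|\leq2^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Adding places to $S$ weakens the hypothesis, so we may suppose that $\lambda$ is an $S$-unit.  Let $\Gcal$ be the set of maps in $\Fcal_{d,\lambda}(K)$ with critically separable good reduction outside $S$.  For each $\phi\in\Gcal$, fix a numbering $c_1,\dots,c_n$ of its critical points.  The field $K_\phi=K(c_1,\dots,c_n)$ is the splitting field of $W$, so it is Galois over $K$ of degree at most $n!$.

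Let $w$ be a place of $K_\phi$ above a place $v\notin S$.  Choose a conjugate $\sigma_v\circ\phi\circ\sigma_v^{-1}=A_v/B_v$ as in the definition of good reduction at $v$.  Its critical points $e_i=\sigma_v(c_i)$ are the roots of the monic polynomial $\lambda^{-1}(A_v'B_v-A_vB_v')\in\Ocal_v[x]$, so they are $w$-integral.  The reductions of $A_v$ and $B_v$ are coprime, because the reduced map has degree $d$.  As that map is critically separable, Proposition~\ref{WronskianProp} (a) over $k_v$ shows that the $e_i$ are distinct modulo $w$.  An element of the inertia group at $w$ permutes the $e_i$ and preserves their residues, so it fixes each $e_i$, and hence each $c_i$.  Thus $K_\phi/K$ is unramified at $w$.  Moreover,
\begin{equation}\label{Units}
\frac{c_i-c_j}{c_2-c_1}=\frac{e_i-e_j}{e_2-e_1}\quad\text{is a $w$-adic unit whenever $i\neq j$.}
\end{equation}

By (H), one finite Galois extension $L/K$ contains $K_\phi$ for every $\phi\in\Gcal$.  Let $G=\Gal(L/K)$, let $T$ be the set of places of $L$ above $S$, and attach to $\phi\in\Gcal$ the array
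\begin{equation*}
M(\phi)=\left(\frac{\tau(c_i)-c_1}{c_2-c_1}\right)_{\tau\in G,\ 1\leq i\leq n}.
\end{equation*}
Each entry has the form $u=(c_j-c_1)/(c_2-c_1)$, and then $1-u=(c_2-c_j)/(c_2-c_1)$.  By (\ref{Units}), either $u\in\{0,1\}$, or $u$ and $1-u$ are both $T$-units.  So by (U), only finitely many arrays occur.

Finally, fix $\phi^*\in\Gcal$, with critical points $c_i^*$, and suppose that $\phi\in\Gcal$ has $M(\phi)=M(\phi^*)$.  Define $\alpha\in L^\times$ and $\beta\in L$ by
\begin{equation*}
\sigma(x)=\alpha x+\beta=c_1^*+(c_2^*-c_1^*)\,\frac{x-c_1}{c_2-c_1}.
\end{equation*}
Equality of the arrays says that $\sigma(\tau(c_i))=\tau(c_i^*)$ for all $\tau$ and $i$.  In particular $\sigma(c_i)=c_i^*$, and so
\begin{equation*}
\alpha\,\tau(c_i)+\beta=\tau(c_i^*)=\tau(\alpha)\,\tau(c_i)+\tau(\beta).
\end{equation*}
Taking $i=1,2$ gives $\tau(\alpha)=\alpha$ and $\tau(\beta)=\beta$ for all $\tau\in G$, whence $\alpha,\beta\in K$.  Thus $\phi$ is $K$-isomorphic to $\sigma\circ\phi\circ\sigma^{-1}$, a member of $\Fcal_{d,\lambda}(K)$ with critical points $c_1^*,\dots,c_n^*$.  By Lemma~\ref{CountLemma}, each of the finitely many arrays therefore accounts for at most $2^n$ isomorphism classes.
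\end{proof}

\begin{rem}
Conversely, Theorem~\ref{Main} implies (U), by the familiar argument with Legendre curves.  Enlarge $S$ to contain the places above $2$, and let $u$ and $1-u$ be $S$-units of $K$.  Consider the Latt\`es map
\begin{equation*}
\phi_u(x)=\frac{(x^2-u)^2}{4x(x-1)(x-u)}.
\end{equation*}
Its numerator takes $S$-unit values at $0$, $1$, and $u$, and
\begin{equation*}
W=4(x^2-u)(x^2-2x+u)(x^2-2ux+u)
\end{equation*}
has discriminant $-2^{38}u^{10}(1-u)^{10}$ (compare \cite{Petsche} \S2).  So $\phi_u$ lies in $\Fcal_{4,4}(K)$ and has critically separable good reduction outside $S$.  The isomorphism class of $\phi_u$ determines its set of finite poles $\{0,1,u\}$ up to an affine map, which leaves at most six values of $u$.  Hence there are only finitely many such $u$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{BirchMerriman}
{\sc Birch, B.~J., and Merriman, J.~R.}
\newblock Finiteness theorems for binary forms with given discriminant.
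\newblock {\em Proc. London Math. Soc. (3) 24\/} (1972), 385--394.

\bibitem{BombieriGubler}
{\sc Bombieri, E., and Gubler, W.}
\newblock {\em Heights in Diophantine Geometry}.
\newblock Cambridge University Press, Cambridge, 2006.

\bibitem{EremenkoGabrielov}
{\sc Eremenko, A., and Gabrielov, A.}
\newblock Elementary proof of the B. and M. Shapiro conjecture for rational functions, 2005.
\newblock arXiv:math/0512370.

\bibitem{EremenkoTarasov}
{\sc Eremenko, A., and Tarasov, V.}
\newblock Fuchsian equations with three non-apparent singularities.
\newblock {\em SIGMA 14\/} (2018), Paper 058.

\bibitem{Goldberg}
{\sc Goldberg, L.~R.}
\newblock Catalan numbers and branched coverings by the Riemann sphere.
\newblock {\em Adv. Math. 85}, 2 (1991), 129--144.

\bibitem{Petsche}
{\sc Petsche, C.}
\newblock Critically separable rational maps in families.
\newblock {\em Compos. Math. 148\/} (2012), 1880--1896.
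\newblock arXiv:1109.3226.

\bibitem{Silverman}
{\sc Silverman, J.~H.}
\newblock Good reduction and Shafarevich-type theorems for dynamical systems with portrait level structures.
\newblock {\em Pacific J. Math. 295}, 1 (2018), 145--190.

\bibitem{SzpiroTucker}
{\sc Szpiro, L., and Tucker, T.~J.}
\newblock A Shafarevich-Faltings theorem for rational functions.
\newblock {\em Pure Appl. Math. Q. 4}, 3 (2008), 715--728.

\bibitem{SzpiroWest}
{\sc Szpiro, L., and West, L.}
\newblock A dynamical Shafarevich theorem for rational maps over number fields and function fields, 2017.
\newblock arXiv:1705.05489.

\end{thebibliography}
\end{document}
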